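\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ut}{u^\theta}
\newcommand{\ur}{u^r}
\newcommand{\uz}{u^z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tJ}{\tilde J}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\tf}{\tilde f}

\title[A logarithmic blow-up rate for one-signed swirl]{A logarithmic blow-up rate for axisymmetric\\ Navier--Stokes flows with one-signed swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
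The $L^3$ norm of a Navier--Stokes solution in $\R^3$ must diverge at a singular time $T_*$. Without a Type~I assumption, the known rates are a triple logarithm in general, due to Tao, and a double logarithm under axial symmetry, due to Palasek. We obtain a single logarithm for axisymmetric solutions of arbitrary size whose initial swirl has one sign: $\|u(t)\|_{L^3}\geq|\log(T_*-t)|^{1/17}$ outside a set of dyadic time scales of density zero. In the same class, we show that a singularity cannot leave a smooth velocity field behind, since $u(T_*)\notin C^\gamma$ for $\gamma>3/4$. The proofs combine Palasek's trace estimate for the vortex stretching term with an inequality that bounds the circulation by the angular momentum at a later time.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size of a hypothetical singularity of the Navier--Stokes equations
\begin{align}\label{eq:nse}
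\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad\operatorname{div}u=0
\end{align}
in $\R^3$. The solutions will be axisymmetric, so that $u=b+\ut e_\theta$ with $b=\ur e_r+\uz e_z$, and the components depend only on $(t,r,z)$. The circulation $\Gamma\coloneqq r\ut$ then solves
\begin{align}\label{eq:Gamma}
\partial_t\Gamma+\Big(b+\frac2re_r\Big)\cdot\nabla\Gamma-\Delta\Gamma=0,\qquad\Gamma|_{r=0}=0.
\end{align}
Throughout, $u\in C([0,T_*);H^2)$ is the maximal strong solution with axisymmetric, divergence-free data $u_0\in H^2(\R^3)$ satisfying
\begin{align}\label{eq:sign}
0\leq\Gamma_0\leq M
\end{align}
for some $M\geq1$. Thus all of the fluid turns about the axis in the same direction; the opposite direction is covered by a reflection. The bounds \eqref{eq:sign} persist by the maximum principle \cite{CL02}. They involve no smallness, and global regularity is not known in this class.

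\subsection{Known lower bounds at a singularity}
Escauriaza, Seregin, and \v Sver\'ak \cite{ESS03} proved that the critical norm $\|u(t)\|_3$ is unbounded if $T_*<\infty$, and Seregin \cite{Ser12} showed that it tends to infinity. The first rate is due to Tao \cite{Tao21}. He showed that a bound $\|u\|_{L^\infty_tL^3_x}\leq A$ implies $\|u(t)\|_\infty\leq\exp\exp\exp(A^{O(1)})t^{-1/2}$, and hence that
\begin{align*}
\limsup_{t\to T_*}\frac{\|u(t)\|_3}{(\log\log\log\frac1{T_*-t})^c}=\infty .
\end{align*}
For axisymmetric solutions, Palasek \cite{Pal21} removed one exponential and one logarithm, and O\.za\'nski and Palasek \cite{OP23} reached a double logarithm for the weak $L^3$ norm.

A singularity with the scale-invariant profile $|x|^{-1}$ would produce a power of a \emph{single} logarithm. Barker and Prange \cite{BP21} proved such a rate under the Type~I hypothesis $u\in L^\infty_tL^{3,\infty}_x$, which no axisymmetric singularity satisfies \cite{Ser20,OP23}. Whether a single logarithm can be reached without a Type~I hypothesis is open. To our knowledge, this has not been done for any class of data in which blow-up remains possible.

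A related question is whether a singularity must be visible in the profile $u(T_*)$, the weak $L^2$ limit of $u(t)$ as $t\to T_*$. Backward uniqueness gives a positive answer when a suitable critical norm is bounded along a sequence of times; see \cite{AB19}. We know of no result without such a bound that prevents $u(T_*)$ from being smooth.

Our approach to both questions goes through the criteria $|\Gamma|\leq c(\log r^{-1})^{-k}$ for regularity. Building on \cite{CFZ17}, these were proved for $k=2$ by Lei and Zhang \cite{LZ17}, for $k=3/2$ by Wei \cite{W16}, and for $k=5/4$ by Palasek \cite{Pal26}, whose method we use. The recent preprint \cite{Quarter} reaches $k=1/4$, and \cite{Maximal} develops related trace inequalities. Lei and Ren \cite{LR24} proved a local criterion whose threshold is essentially a negative power of the local energy.

\subsection{Main theorems}\label{sec:main}
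We answer both questions in the class \eqref{eq:sign}. For $T>0$ and $j\geq0$, let
\begin{align*}
I_j(T)\coloneqq[T-4^{-j}T,\ T-4^{-j-1}T].
\end{align*}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:sign} and $T_*<\infty$. There is a constant $C$, depending only on $M$, such that for all $A\geq2$,
\begin{align}\label{eq:count}
\#\Big\{j\geq0:\ \min_{t\in I_j(T_*)}\|u(t)\|_3\leq A\Big\}\leq CA^{33/2}(\log A)^{15}.
\end{align}
Consequently, $\|u(t)\|_3\geq|\log(T_*-t)|^{1/17}$ throughout $I_j(T_*)$ for all $j$ outside a set of density zero, and
\begin{align*}
\limsup_{t\to T_*}\frac{\|u(t)\|_3}{(\log\frac1{T_*-t})^{1/17}}=\infty .
\end{align*}
\end{theorem}

The corresponding regularity estimate contains one exponential. Unlike those of \cite{Tao21,Pal21}, its constant depends on the scale-invariant quantity $M$.

\begin{theorem}\label{thm:quant}
Assume \eqref{eq:sign}. If $0<T<T_*$, $A\geq2$, and $\|u(t)\|_3\leq A$ on $[0,T]$, then
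\begin{align*}
\|u(T)\|_\infty\leq\exp\big(CA^{33/2}(\log A)^{15}\big)\,T^{-1/2},
\end{align*}
where $C$ depends only on $M$.
\end{theorem}

The last theorem needs no bound on the velocity other than the energy inequality.

\begin{theorem}\label{thm:profile}
Assume \eqref{eq:sign} and $T_*<\infty$. Then there is no $B<\infty$ such that
\begin{align}\label{eq:profile}
\ut(T_*,r,z)\leq Br^{3/4}\Big(\log\frac1r\Big)^{-7}\qquad\text{a.e.\ on }\{r\leq\tfrac12\}.
\end{align}
In particular, $u(T_*)\notin C^\gamma_{\mathrm{loc}}(\R^3)$ for any $\gamma>3/4$.
\end{theorem}

\subsection{Idea of the proof}\label{sec:strategy}
We keep the outline of \cite{Tao21}. If the solution is large at time $T$, then each earlier time scale $\tau$ should leave a deposit in $u(T)$ at a corresponding length scale, and a bound on $\|u(T)\|_3$ limits the number of deposits. In \cite{Tao21,Pal21}, the deposits are detected by Carleman inequalities and are at best exponentially small in $A$. We find deposits of polynomial size, in two steps.

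First, suppose the energy at scale $\tau$ is at most $K^2$ in dimensionless units. If $\Gamma\leq\eps$ for $r\leq\sqrt\tau$, then the swirl is at worst a vortex $\eps/r$ spread over some number $S$ of scales. The idea of \cite{Pal26} is to estimate the stretching by such a vortex with a trace inequality on the cylinders $\{r=\text{const}\}$, at a cost of only $\eps\sqrt S$. The energy estimates for $\omega^r/r$ and $\omega^\theta/r$ then close when $\eps^4S^5\ll1$. We carry this out with a weight in $z$, because the $L^3$ norm does not control the total energy. A bootstrap keeps the velocity below a power of $K$, so that $S\sim\log K$. It follows that a singularity needs circulation at least $c(\log K)^{-5/4}$ near the axis at scale $\tau$.

Second, this circulation cannot disappear. By Nash's estimate, it must come from angular momentum $\int\Gamma\,dx\gtrsim\eps\tau^{3/2}$. Angular momentum is conserved, and under \eqref{eq:sign} it cannot cancel. The flow can only spread it out, over a distance of order $K\sqrt\tau$ up to logarithms. This leaves a deposit of size about $K^{-3}$ in $L^3$. With $K=A^{3/2}$, there is room for about $A^3K^9=A^{33/2}$ deposits. The many polynomial losses in the first step enter only through $\log K$.

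For Theorem~\ref{thm:profile}, we use that finite energy carries fluid a distance of about $\tau^{1/4}$ along the axis, but only about $\tau^{1/3}$ away from it. A smooth swirl has angular momentum $O(\tau^{19/12})$ in such a tube, which is less than the required $\tau^{3/2}$.

Section~\ref{sec:prelim} contains preliminaries, and \S\ref{sec:ineq} gives the inequalities of \cite{W16,Pal26} in the form we need. The second step is the subject of \S\ref{sec:backward}. The first step and the proofs of the theorems occupy \S\ref{sec:proof}.

\subsection{Scope of the main theorems}

\begin{remark}
We do not obtain these results for swirl that changes sign. The sign is used only in Lemma~\ref{lem:backward}, where it prevents cancellation. We also make no claim that the exponents $1/17$ and $3/4$ are optimal. They come from the transport of angular momentum, while the exponent $5/4$ of \cite{Pal26} enters the logarithmic factors.
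\end{remark}

\begin{remark}[Lorentz spaces]
For $3\leq q<\infty$, the bound \eqref{eq:count} and Theorem~\ref{thm:quant} hold with $L^{3,q}$ in place of $L^3$ and $(A^{11/2}(\log A)^5)^q$ in place of $A^{33/2}(\log A)^{15}$, with $C$ also depending on $q$. Indeed, the $L^3$ norm is used only in \eqref{eq:Ebound} and \eqref{eq:sum}. The former holds up to a constant with the $L^{3,\infty}$ norm, and the latter with $q$th powers and the $L^{3,q}$ norm.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Norms are taken with respect to Lebesgue measure on $\R^3$, and implicit constants are absolute unless we say otherwise. We write $\langle y\rangle\coloneqq(1+|y|^2)^{1/2}$, $\omega\coloneqq\operatorname{curl}u$, and
\begin{align*}
J\coloneqq\frac{\omega^r}r,\qquad\Omega\coloneqq\frac{\omega^\theta}r,\qquad f\coloneqq\frac{\ur}r,\qquad\cL\coloneqq\Delta+\frac2r\partial_r .
\end{align*}
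For $0<t<T_*$, the functions $u,J,\Omega,f$ are smooth and lie in every $H^k(\R^3)$. They satisfy (see \cite{CFZ17,W16})
\begin{align}\label{eq:system}
\begin{gathered}
(\partial_t+b\cdot\nabla-\cL)\Omega=-\frac{2\Gamma}{r^2}J,\qquad
(\partial_t+b\cdot\nabla-\cL)J=(\omega^r\partial_r+\omega^z\partial_z)f,\\
\cL f=\partial_z\Omega .
\end{gathered}
\end{align}
The expression for $|\nabla u|$ in cylindrical coordinates shows that $|\nabla b|$, $|\ur|/r$, and $|\ut|/r$ are at most $|\nabla u|$. Applying this to $\omega$ as well, we get
\begin{align}\label{eq:pointwise}
|f|\lesssim\frac{|u|+|\nabla u|}{1+r},\qquad|J|+|\Omega|\lesssim\frac{|\nabla u|+|\nabla^2u|}{1+r}.
\end{align}
Likewise, $|\partial_rg|/r\leq|\nabla^2g|$ for an axisymmetric scalar $g$.

We use two standard smoothing estimates from the local theory of mild solutions \cite{Giga86,KNSS09}. If $\|u(s)\|_6\leq Y$, then for $0<t-s\leq cY^{-4}$ and $k\leq2$,
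\begin{align}\label{eq:loc6}
\|u(t)\|_\infty\lesssim Y(t-s)^{-1/4},\qquad\|\nabla^ku(t)\|_6\lesssim Y(t-s)^{-k/2}.
\end{align}
If $\|u\|_\infty\leq X$ on $[t-X^{-2},t]$, then
\begin{align}\label{eq:locinf}
\|\nabla u(t)\|_\infty\lesssim X^2 .
\end{align}
Recall also that $\|u(t)\|_\infty\to\infty$ as $t\to T_*$ if $T_*<\infty$.

The next elliptic estimate is well known; compare \cite{HLL08,W16}.

\begin{lemma}\label{lem:elliptic}
If $g$ is axisymmetric and lies in every $H^k(\R^3)$, then $\|\nabla^2g\|_2\leq\|\cL g\|_2$.
\end{lemma}
\begin{proof}
Integration by parts gives
\begin{align*}
\int\Delta g\,\frac{\partial_rg}r\,dx=\Big\|\frac{\partial_rg}r\Big\|_2^2+\pi\int_\R|\partial_zg(0,z)|^2dz\geq0 .
\end{align*}
Hence $\|\cL g\|_2\geq\|\Delta g\|_2=\|\nabla^2g\|_2$.
\end{proof}

We measure the energy at time scale $\tau$ by
\begin{align}\label{eq:Ebound}
E_\tau(s)\coloneqq\tau^{-1/2}\int\min\{|u(s)|^2,\tau|u(s)|^4\}\,dx\leq\min\big\{\|u(s)\|_3^3,\ \tau^{-1/2}\|u_0\|_2^2\big\}.
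\end{align}
For $K\geq2$, call a pair $(T,\tau)$ of real numbers \emph{$K$-bounded} if $0<8\tau\leq T\leq T_*$ and
\begin{align*}
E_\tau(s)\leq K^2\qquad\text{for some }s\in[T-8\tau,T-2\tau].
\end{align*}
This notion and \eqref{eq:sign} are invariant under the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$, so we can normalize $\tau=1$. The following splitting goes back to Calder\'on \cite{Cal90}.

\begin{lemma}\label{lem:split}
If $(T,1)$ is $K$-bounded, then on $[T-1,T)$ we have $u=a+w$ with
\begin{align*}
\|a(t)\|_{W^{1,4}}+\|a(t)\|_\infty\lesssim K^{1/2},\qquad\|w\|_{L^\infty_tL^2_x}+\|\nabla w\|_{L^2_tL^2_x}\lesssim K.
\end{align*}
In particular, $\|u\|_{L^2_tL^6_x}\lesssim K$ on this interval.
\end{lemma}
\begin{proof}
Let $s$ be as in the definition, and let $\mathbb P$ be the Leray projection. Set $v\coloneqq u(s)\mathbf 1_{\{|u(s)|\leq1\}}$, $a\coloneqq e^{(t-s)\Delta}\mathbb Pv$, and $w\coloneqq u-a$. Then $\|v\|_4^4\leq K^2$ and $\|w(s)\|_2\leq K$. It follows that $\|a\|_4\lesssim K^{1/2}$, and the stated bounds on $a$ hold for $t\geq s+1$. The kernel of $\nabla e^{t\Delta}\mathbb P$ has $L^1$ norm $O(t^{-1/2})$, so $\|\nabla a\|_\infty\lesssim(t-s)^{-1/2}$. Testing the equation for $w$ against $w$ gives
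\begin{align*}
\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\leq2\|\nabla a\|_\infty\|w\|_2^2+\|a\|_4^4 .
\end{align*}
Since $T-s\leq8$, Gronwall's inequality bounds $w$. The last claim follows by Sobolev embedding.
\end{proof}

\section{Hardy and trace inequalities}\label{sec:ineq}

In this section, we fix a time and suppose that, for some $\eps>0$ and $S\geq1$,
\begin{align}\label{eq:vortex}
|\Gamma|\leq W(r)\coloneqq\eps\min\{1,e^Sr\}\qquad\text{on }\{r\leq1\}.
\end{align}
Direct integration gives
\begin{align}\label{eq:W}
\int_0^1W\log\frac1r\,\frac{dr}r\lesssim\eps S^2,\qquad\int_0^1W^2\,\frac{dr}r\lesssim\eps^2S .
\end{align}
The first lemma is a case of Wei's truncated Hardy inequality \cite{W16}.

\begin{lemma}\label{lem:hardy}
Under \eqref{eq:vortex}, every smooth axisymmetric $h\in H^1$ satisfies
\begin{align*}
\int\frac{|\Gamma|}{r^2}h^2\,dx\lesssim\eps S^2\|\nabla h\|_2^2+(\eps S^2+M)\|h\|_{L^2(r\geq1/2)}^2 .
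\end{align*}
\end{lemma}
\begin{proof}
Let $\eta(r)$ be a smooth cutoff equal to $1$ for $r\leq\frac12$ and to $0$ for $r\geq1$. For $r<1$, the Cauchy--Schwarz inequality gives
\begin{align*}
|\eta h|^2(r,z)\leq\log\frac1r\int_0^1|\partial_r(\eta h)|^2(r',z)\,r'dr'.
\end{align*}
By \eqref{eq:W}, the region $r\leq\frac12$ therefore contributes $O(\eps S^2\|\partial_r(\eta h)\|_2^2)$. Elsewhere, $|\Gamma|/r^2\leq4M$.
\end{proof}

The second lemma is the key estimate of \cite[Lemmas 3.2 and 4.1]{Pal26}, restated as a multiplier bound that includes lower-order terms.

\begin{lemma}\label{lem:trace}
Under \eqref{eq:vortex}, every axisymmetric $g$ lying in all $H^k(\R^3)$ satisfies
\begin{align*}
\big\|\ut(|g|+|\nabla g|)\big\|_{L^2(r\leq1)}\lesssim\eps\sqrt S\,\|g\|_{H^2}.
\end{align*}
\end{lemma}
\begin{proof}
For the radial derivative, $|\ut\partial_rg|\leq\eps|\partial_rg|/r\leq\eps|\nabla^2g|$. For the other terms, let $(\xi,k)\in\R^2\times\R$ be the Fourier variables. Since
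\begin{align*}
\int_{\R^2}\frac{1+k^2}{(1+k^2+|\xi|^2)^2}\,d\xi=\pi,
\end{align*}
Fourier inversion and Cauchy--Schwarz in $\xi$, followed by Plancherel's theorem in $k$, yield
\begin{align*}
\sup_{r>0}\int_\R\big(|g|^2+|\partial_zg|^2\big)(r,z)\,dz\lesssim\|g\|_{H^2}^2 .
\end{align*}
We multiply this bound by $(W/r)^2$, integrate against $r\,dr$, and use \eqref{eq:W}.
\end{proof}

\section{The backward estimate}\label{sec:backward}

We now bound the circulation by a weighted angular momentum at another time, which may be later. As in the parabolic Harnack inequality \cite{Mos64}, we combine a bound on the propagation of mass with an $L^1$--$L^\infty$ estimate. The point is that only the flow across the level sets of the weight enters the error.

\begin{lemma}\label{lem:backward}
Let $0<\tau<T\leq T_*$ with $T$ finite, and let $T'\in[T-\tau,T]$. Let $\psi\geq0$ be smooth and axisymmetric, with $\nabla\psi$ and $\nabla^2\psi$ bounded and $\liminf_{|x|\to\infty}\psi/|x|>0$. Suppose that
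\begin{align*}
|b\cdot\nabla\psi|+|\nabla^2\psi|\leq\sum_iF_i\qquad\text{on }(T-\tau,T)\times\R^3
\end{align*}
for finitely many $F_i\geq0$. Given exponents $p_i\in[6,\infty]$, set
\begin{align*}
\Xi\coloneqq\sum_i\tau^{\frac12-\frac3{2p_i}}\|F_i\|_{L^2(T-\tau,T;L^{p_i})}.
\end{align*}
Then for all $t\in[T-\tau/2,T)$ and $x\in\R^3$,
\begin{align*}
\Gamma(t,x)\lesssim\tau^{-3/2}\int\Gamma(T',y)e^{-\psi(y)}\,dy+M\big(\psi(x)+\Xi\big).
\end{align*}
\end{lemma}
\begin{proof}
We rescale to $\tau=1$. Since $\Gamma\leq M$, we may assume that $\Xi\leq1$.

Let $m(t)\coloneqq\int\Gamma(t)e^{-\psi}dx$. This function is continuous on $[T-1,T]$, even if $T=T_*$, because $re^{-\psi}e_\theta\in L^2$. We integrate \eqref{eq:Gamma} by parts, using that $\Gamma$ vanishes on the axis, to find
\begin{align*}
m'=\int\Gamma e^{-\psi}\big(|\nabla\psi|^2-b\cdot\nabla\psi-\cL\psi\big)\,dx .
\end{align*}
Here $|\cL\psi|\leq4|\nabla^2\psi|$. Since $0\leq\Gamma\leq M$, the first term is non-negative, and every Lebesgue norm of $\Gamma e^{-\psi}$ is at most $m+M$. Therefore $m'\geq-4(m+M)\sum_i\|F_i\|_{p_i}$, which gives $m(T-1)+M\leq e^{4\Xi}(m(T')+M)$. Thus
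\begin{align}\label{eq:mass}
m(T-1)\lesssim m(T')+M\Xi .
\end{align}

Next, consider $H\coloneqq\Gamma-M\psi$. Away from the axis, it solves
\begin{align*}
\partial_tH+\Big(b+\frac2re_r\Big)\cdot\nabla H-\Delta H=G,\qquad|G|\leq4M\sum_iF_i,
\end{align*}
and it satisfies $H\leq\Gamma(1-\psi)\leq\Gamma e^{-\psi}$. Fix $t\in[T-\frac12,T)$ and $\sigma>0$. On $[T-1,t]$, the velocity is bounded, so $H<\sigma$ near the axis. Also $H<0$ for large $|x|$. Hence there is a smooth bounded domain $D$, with closure in $\{r>0\}$, outside of which $H\leq\sigma$ during this interval.

On $D$, the drift $b+2e_r/r$ is smooth and divergence-free. Let $P(t,s)$ be the solution operator of the associated drift-diffusion equation with zero Dirichlet data. It preserves positivity, and Nash's argument \cite{Nash58}, in which such a drift drops out, gives
\begin{align*}
\|P(t,s)\|_{L^p\to L^\infty}\lesssim(t-s)^{-\frac3{2p}},\qquad1\leq p\leq\infty,
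\end{align*}
with a constant independent of $D$ and of the drift. By the comparison principle,
\begin{align*}
\sup_x\,(H(t,x)-\sigma)_+\lesssim m(T-1)+M\sum_i\int_{T-1}^t(t-s)^{-\frac3{2p_i}}\|F_i(s)\|_{p_i}\,ds .
\end{align*}
The last sum is $O(\Xi)$ by Cauchy--Schwarz, since $p_i\geq6$. We let $\sigma\to0$ and apply \eqref{eq:mass}.
\end{proof}

\section{Main regularity proofs}\label{sec:proof}

\subsection{The energy argument}
The following proposition is a rescaled version of \cite[Theorem~1.2]{Pal26}. It is proved with a weight in $z$ so that the total energy does not appear.

\begin{proposition}\label{prop:energy}
There are an absolute constant $\delta>0$ and a constant $K_0=K_0(M)$ such that the following holds for $K\geq K_0$. If $(T,\tau)$ is $K$-bounded and
\begin{align}\label{eq:small}
|\Gamma|\leq\eps\coloneqq\delta(\log K)^{-5/4}\qquad\text{on }[T-\tau/2,T)\times\{r\leq\sqrt\tau\},
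\end{align}
then $T<T_*$ and $\|u(T)\|_\infty\leq K^{20}\tau^{-1/2}$.
\end{proposition}

\begin{proof}
We take $\tau=1$ and set
\begin{align*}
X\coloneqq K^{20},\qquad S\coloneqq21\log K,\qquad\Lambda\coloneqq\eps S^2 .
\end{align*}
The constant $\delta$ is chosen below, and $K_0$ is then taken large depending on $\delta$ and $M$. In particular, we may assume that $\eps\geq K^{-1}$, $\eps\sqrt S\leq1$, and $\Lambda\geq M$.

By Lemma~\ref{lem:split}, there is $s\in[T-\frac12,T-\frac14]$ with $\|u(s)\|_6\lesssim K$. Let $t_0\coloneqq s+c_1K^{-4}<T$, with $c_1$ a small absolute constant. By \eqref{eq:loc6},
\begin{align}\label{eq:start}
\|u\|_\infty\lesssim K^2\quad\text{on }[t_0-X^{-2},t_0],\qquad\|u(t_0)\|_{W^{2,6}}\lesssim K^5 .
\end{align}
Suppose that $\|u\|_\infty\leq X$ on $[t_0,t_1]$ for some $t_1<T$. We will show that $\|u\|_\infty\leq X/2$ there. By continuity, it then follows that $\|u\|_\infty\leq X$ on $[t_0,T)$, which proves the proposition. On $[t_0,t_1]$, we have $|\Gamma|\leq Xr\leq\eps e^Sr$, so \eqref{eq:vortex} holds.

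\emph{Weighted quantities.} Fix $z_0\in\R$ and let $\phi(z)\coloneqq\operatorname{sech}((z-z_0)/K)$, so that $|\phi'|\leq\phi/K$ and $|\phi''|\leq\phi$. A tilde denotes multiplication by $\phi$. Define
\begin{align*}
N(t)\coloneqq\Big\|\phi\,\frac{|u|+|\nabla u|}{1+r}\Big\|_2,\qquad\kappa(t)\coloneqq1+\big(K^{-1}\|u\|_6\big)^{4/3}.
\end{align*}
We have $\|\phi/(1+r)\|_p\lesssim K^{1/p}$ for $p=3,4$. Thus H\"older's inequality, Lemma~\ref{lem:split}, \eqref{eq:pointwise}, and \eqref{eq:start} give
\begin{align}\label{eq:data}
\int_{t_0}^{t_1}N^2dt\lesssim K^2,\qquad\int_{t_0}^{t_1}\kappa\,dt\lesssim1,\qquad\|\tJ(t_0)\|_2+\|\tO(t_0)\|_2\lesssim K^{16/3}.
\end{align}
For $Z\in\{J,\Omega\}$, we have $\|\tilde Z\|_{L^2(r\geq1/2)}\lesssim N$. Poincar\'e's inequality on horizontal discs then implies
\begin{align}\label{eq:poincare}
\|\tilde Z\|_{H^1}\lesssim\|\nabla\tilde Z\|_2+N .
\end{align}
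Since $\cL\tf=\phi\,\partial_z\Omega+2\phi'\partial_zf+\phi''f$, Lemma~\ref{lem:elliptic} gives $\|\nabla^2\tf\|_2\lesssim\|\tO\|_{H^1}+\|\tf\|_{H^1}$. Moreover, $\|\tf\|_2\lesssim N$ by \eqref{eq:pointwise}. Interpolating, we obtain
\begin{align}\label{eq:f}
\|\tf\|_{H^2}\lesssim\|\nabla\tO\|_2+N .
\end{align}

\emph{Energy estimates.} Let $Q_Z$ be the right-hand side of the equation for $Z$ in \eqref{eq:system}. We test that equation against $\phi^2Z$. The term $\frac2r\partial_r$ produces an integral over the axis with a favorable sign, so
\begin{align*}
\frac12\frac d{dt}\|\tilde Z\|_2^2+\|\nabla\tilde Z\|_2^2\leq\int\big(K^{-2}+K^{-1}|u|\big)\tilde Z^2\,dx+\int\phi^2ZQ_Z\,dx .
\end{align*}
Since $\int|u|\tilde Z^2dx\lesssim\|u\|_6\|\tilde Z\|_2^{3/2}\|\nabla\tilde Z\|_2^{1/2}$, the first integral on the right is at most $\frac14\|\nabla\tilde Z\|_2^2+C\kappa\|\tilde Z\|_2^2$. For $Z=\Omega$, Lemma~\ref{lem:hardy} and Cauchy--Schwarz give
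\begin{align*}
\Big|\int\phi^2\Omega\,Q_\Omega\,dx\Big|\lesssim\Lambda\big(\|\nabla\tJ\|_2+N\big)\big(\|\nabla\tO\|_2+N\big).
\end{align*}
For $Z=J$, we use $r\omega^r=-\partial_z\Gamma$ and $r\omega^z=\partial_r\Gamma$ and integrate by parts:
\begin{align*}
\Big|\int\phi^2JQ_J\,dx\Big|&=\Big|\int\ut\big(\partial_z(\phi\tJ)\,\partial_rf-\partial_r(\phi\tJ)\,\partial_zf\big)\,dx\Big|\\
&\lesssim\|\tJ\|_{H^1}\big\|\ut(|\tf|+|\nabla\tf|)\big\|_2 .
\end{align*}
On $\{r\leq1\}$, Lemma~\ref{lem:trace} bounds the last norm. On $\{r\geq1\}$, it is at most a constant times $M\|\tf\|_{H^1}\lesssim\eps\|\tf\|_{H^2}+M^2\eps^{-1}N$. With \eqref{eq:poincare} and \eqref{eq:f}, this yields
\begin{align*}
\Big|\int\phi^2JQ_J\,dx\Big|\lesssim\big(\|\nabla\tJ\|_2+N\big)\big(\eps\sqrt S\,\|\nabla\tO\|_2+M^2\eps^{-1}N\big).
\end{align*}
By Young's inequality, there is an absolute constant $C_1$ such that
\begin{align*}
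\frac d{dt}\|\tO\|_2^2+\|\nabla\tO\|_2^2&\leq C_1\big(\kappa\|\tO\|_2^2+\Lambda^2\|\nabla\tJ\|_2^2+\Lambda^2N^2\big),\\
\frac d{dt}\|\tJ\|_2^2+\|\nabla\tJ\|_2^2&\leq C_1\big(\kappa\|\tJ\|_2^2+\eps^2S\|\nabla\tO\|_2^2+M^4\eps^{-2}N^2\big).
\end{align*}
We choose $\delta$ so that $C_1^2\Lambda^2\eps^2S=C_1^2\,21^5\delta^4\leq1$. The gradient terms are then absorbed in the inequality for $\mathcal A\coloneqq\|\tO\|_2^2+C_1\Lambda^2\|\tJ\|_2^2$, leaving
\begin{align*}
\mathcal A'\lesssim\kappa\mathcal A+M^4S^4N^2 .
\end{align*}
By \eqref{eq:data} and Gronwall's inequality, $\mathcal A\lesssim S^4(K^{32/3}+M^4K^2)$. Hence, for large $K_0$,
\begin{align}\label{eq:Obound}
\|\phi\,\Omega(t)\|_2\leq K^6\qquad\text{for all }t\in[t_0,t_1]\text{ and }z_0\in\R .
\end{align}

\emph{Closing the bootstrap.} Fix $t\in[t_0,t_1]$ and a point $x_1$ at distance $r_1$ from the axis, and put $\beta\coloneqq|b(t,x_1)|$. By \eqref{eq:locinf}, we have $|b|\geq\beta/2$ on the ball of radius $c\beta X^{-2}\leq1$ about $x_1$.

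If $r_1\leq K^3$, then $\operatorname{div}b=0$, $\operatorname{curl}b=r\Omega e_\theta$, \eqref{eq:Obound}, and Lemma~\ref{lem:split} give
\begin{align*}
\beta^{3/2}X^{-1}\lesssim\|b\|_{L^6(B(x_1,1))}\lesssim\|r\Omega\|_{L^2(B(x_1,2))}+\|b\|_{L^2(B(x_1,2))}\lesssim K^9 .
\end{align*}
Thus $\beta\lesssim XK^{-2/3}$. If $r_1\geq K^3$, then either $\beta\leq4\|a\|_\infty\lesssim K^{1/2}$, or $|w|\geq\beta/4$ on the solid torus obtained by rotating the ball about the axis. In the latter case, $K^3\beta^4X^{-4}\lesssim\|w\|_2^2\lesssim K^2$, so $\beta\lesssim XK^{-1/4}$. In all cases, for large $K_0$,
\begin{align*}
\|b(t)\|_\infty\leq\frac X{4M}\qquad\text{on }[t_0,t_1].
\end{align*}
Finally, the swirl satisfies
\begin{align*}
\partial_t\ut+b\cdot\nabla\ut-\Delta\ut+\frac{1+r\ur}{r^2}\,\ut=0 .
\end{align*}
Where $|\ut|>X/4$, we have $r<4M/X$, and hence $1+r\ur>0$. Therefore $\int(|\ut|-X/4)_+^2\,dx$ is non-increasing, and it vanishes at $t_0$ by \eqref{eq:start}. We conclude that $\|u\|_\infty\leq X/2$ on $[t_0,t_1]$.
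\end{proof}

\subsection{Proof of theorems}
For a time $T'<T_*$ and a length $\rho>0$, we measure the deposit at scale $\rho$ by the dimensionless quantity
\begin{align*}
\cM(\rho)\coloneqq\rho^{-2}\sup_{|U|=\rho^3}\int_U\ut(T')\,dx=\rho\,g^{**}(\rho^3).
\end{align*}
Here $g^{**}(s)\coloneqq s^{-1}\int_0^sg^*$, and $g^*$ is the decreasing rearrangement of $\ut(T')$. As $g^{**}$ is non-increasing, the one-dimensional Hardy inequality shows that, for any $\rho_0>0$,
\begin{align}\label{eq:sum}
\sum_{j\geq0}\cM(2^{-j}\rho_0)^3\lesssim\int_0^\infty g^{**}(s)^3\,ds\lesssim\|\ut(T')\|_3^3 .
\end{align}

\begin{lemma}\label{lem:deposit}
For $K\geq K_0$, there are $R\geq1$ and $\vartheta\gtrsim M^{-3}K^{-3}(\log K)^{-5}$, depending only on $K$ and $M$, with the following property. If $(T,\tau)$ is $K$-bounded and $\cM(R\sqrt\tau)\leq\vartheta$ for some $T'\in[T-\tau,T]$ with $T'<T_*$, then $T<T_*$ and $\|u(T)\|_\infty\leq K^{20}\tau^{-1/2}$.
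\end{lemma}
\begin{proof}
Take $\tau=1$, and let $\eps$ be as in \eqref{eq:small}. Given $x_1\in\{r\leq1\}$, let $x_0$ be its projection onto the axis. We apply Lemma~\ref{lem:backward} with $\psi\coloneqq\langle(x-x_0)/R\rangle-1$, choosing
\begin{align*}
(F_1,p_1)=(|u|/R,\,6),\qquad(F_2,p_2)=(CR^{-2},\,\infty).
\end{align*}
By Lemma~\ref{lem:split}, $\psi(x_1)+\Xi\lesssim K/R$. Since $r\leq|x-x_0|$, summing over cubes of side $R$ gives
\begin{align*}
\int\Gamma(T')e^{-\psi}dx\lesssim R\int\ut(T')e^{-|x-x_0|/(2R)}dx\lesssim R^3\cM(R).
\end{align*}
Hence $\Gamma\leq C_2(R^3\vartheta+MK/R)$ on $[T-\frac12,T)\times\{r\leq1\}$, with $C_2\geq1$ absolute. We take $R\coloneqq2C_2MK/\eps$ and $\vartheta\coloneqq\eps/(2C_2R^3)$. Then \eqref{eq:small} holds, and Proposition~\ref{prop:energy} applies.
\end{proof}

In the next two proofs, we set $K\coloneqq\max\{K_0,A^{3/2}\}$ and $\tau_j\coloneqq4^{-j}T/8$, so that $I_j(T)=[T-8\tau_j,T-2\tau_j]$. By \eqref{eq:Ebound}, the pair $(T,\tau_j)$ is $K$-bounded whenever $\|u\|_3\leq A$ at some time in $I_j(T)$. If $\|u(T')\|_3\leq A$, then \eqref{eq:sum} gives
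\begin{align}\label{eq:few}
\#\{j\geq0:\ \cM(R\sqrt{\tau_j})>\vartheta\}\leq CA^3\vartheta^{-3}\leq n_A\coloneqq C(M)A^{33/2}(\log A)^{15}.
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Take $T'=T$. Every pair $(T,\tau_j)$ is $K$-bounded, and by \eqref{eq:few} there is $j\leq n_A$ with $\cM(R\sqrt{\tau_j})\leq\vartheta$. Lemma~\ref{lem:deposit} gives $\|u(T)\|_\infty\leq\sqrt8\,K^{20}2^{n_A}T^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T=T_*$, and let $j_1<\dots<j_n$ belong to the set in \eqref{eq:count}. Choose $T'\in I_{j_n}(T)$ with $\|u(T')\|_3\leq A$. For $i\leq n-2$, the pair $(T,\tau_{j_i})$ is $K$-bounded and $T-T'\leq8\tau_{j_n}\leq\tau_{j_i}$. Since the conclusion $T<T_*$ of Lemma~\ref{lem:deposit} is false, we must have $\cM(R\sqrt{\tau_{j_i}})>\vartheta$ for each such $i$. Now \eqref{eq:few} gives $n\leq n_A+2$, which is \eqref{eq:count}.

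Next, fix $\lambda\geq1$. For large $n$, we have $|\log(T_*-t)|\leq2n$ on $\bigcup_{j\leq n}I_j(T_*)$. Apply \eqref{eq:count} with $A=\lambda(2n)^{1/17}$. It shows that the inequality $\|u(t)\|_3\geq\lambda|\log(T_*-t)|^{1/17}$ can fail somewhere in $I_j(T_*)$ for only $O_{\lambda,M}(n^{33/34}(\log n)^{15})=o(n)$ indices $j\leq n$. As $\lambda$ is arbitrary, both remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Suppose that \eqref{eq:profile} holds, and let $T=T'=T_*$. For small $\tau>0$, set
\begin{align*}
K\coloneqq\tau^{-1},\qquad\ell\coloneqq\log K,\qquad R\coloneqq\tau^{1/3}\ell^{7/6},\qquad L\coloneqq\tau^{1/4}\ell^{5/4}.
\end{align*}
By \eqref{eq:Ebound}, the pair $(T,\tau)$ is $K$-bounded once $\tau$ is small. We will show that, as $\tau\to0$,
\begin{align}\label{eq:goal}
\Gamma=o(\ell^{-5/4})\qquad\text{uniformly on }[T-\tau/2,T)\times\{r\leq\sqrt\tau\}.
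\end{align}
Proposition~\ref{prop:energy} then gives $T<T_*$, a contradiction.

Given $x_1\in\{r\leq\sqrt\tau\}$ at height $z_1$, we apply Lemma~\ref{lem:backward} with
\begin{align*}
\psi\coloneqq\langle r/R\rangle+\langle(z-z_1)/L\rangle-2 .
\end{align*}
For small $\tau$, we have $R\leq L\leq1$ and $\ell\geq6$, so we may take
\begin{align*}
F_1=\frac{|u|}L,\qquad F_2=|\ur|\min\Big\{\frac r{R^2},\frac1R\Big\},\qquad F_3=\frac C{R^2},\qquad(p_1,p_2,p_3)=(6,\ell,\infty).
\end{align*}
Let $d(\tau)\coloneqq\|u\|_{L^2(T-\tau,T;H^1)}$, which tends to zero by the energy inequality. The contribution of $F_1$ to $\Xi$ is $O(\tau^{1/4}L^{-1}d(\tau))=o(\ell^{-5/4})$. That of $F_3$, like $\psi(x_1)$, is $O(\tau R^{-2})=O(\tau^{1/3})$.

To treat $F_2$, regard $h\coloneqq\sqrt r\,\ur$ as a function of $(r,z)\in\R^2$, extended by zero to $r<0$. Since $|\ur|/r\leq|\nabla u|$, we have $\|h\|_{H^1(\R^2)}\lesssim\|u\|_{H^1}$. The planar Sobolev inequality $\|h\|_{L^p(\R^2)}\lesssim\sqrt p\,\|h\|_{H^1(\R^2)}$, valid for $p\geq2$, and the bound $r^{1/p}F_2\leq R^{1/p-3/2}|h|$ give
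\begin{align*}
\|F_2\|_p\lesssim\sqrt p\,R^{-3/2}\|u\|_{H^1}.
\end{align*}
For $p=\ell$, we have $\tau^{-3/(2p)}=e^{3/2}$. The contribution of $F_2$ to $\Xi$ is therefore $O(\sqrt{\tau\ell}\,R^{-3/2}d(\tau))=o(\ell^{-5/4})$.

It remains to estimate the angular momentum at time $T$. We have $e^{-\psi}\lesssim e^{-r/R}e^{-|z-z_1|/L}$. For $r\leq\sqrt R$, the hypothesis \eqref{eq:profile} gives $\Gamma(T)\lesssim Br^{7/4}\ell^{-7}$, while $\Gamma(T)\leq M$ everywhere. Hence
\begin{align*}
\int\Gamma(T)e^{-\psi}dx\lesssim BLR^{15/4}\ell^{-7}+Me^{-1/(2\sqrt R)}\lesssim(B+M)\,\tau^{3/2}\ell^{-11/8}.
\end{align*}
Since $\frac{11}8>\frac54$ and all bounds are uniform in $x_1$, Lemma~\ref{lem:backward} yields \eqref{eq:goal}.

For the last assertion, recall from \cite{CKN82} that $\nabla u$ is bounded on $[T_*/2,T_*)$ outside a large ball, so that $\ut(T_*)=O(r)$ there. The horizontal part of a continuous axisymmetric field vanishes on the axis. If $u(T_*)\in C^\gamma_{\mathrm{loc}}$ with $\frac34<\gamma\leq1$, then $\ut(T_*)=O(r^\gamma)$ inside the ball, and \eqref{eq:profile} would hold.
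\end{proof}

\end{document}
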